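\documentclass{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avt}[1]{\langle #1\rangle^{\sim}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\PE}{\mathrm P(E_8^{(1)})}

\begin{document}

\title{Reduction of lattice mKdV to $q$-$\PE$ and a tropical Lax representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the $q$-Painlev\'e equation of type $E_8^{(1)}$, with all its parameters, as a subtraction-free reduction of the lattice modified Korteweg--de Vries equation on a strip. We construct an $8\times8$ Lax matrix for it with subtraction-free entries. This gives a tropical Lax representation of the ultradiscrete equation of type $E_8^{(1)}$, and we prove that its max-plus compatibility conditions are equivalent to that equation.
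\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the non-autonomous lattice modified Korteweg--de Vries (mKdV) equation, which we write as
\begin{equation}\label{mkdv}
\frac{w_{l+1,m}}{w_{l,m+1}}=\frac{\beta_m w_{l,m}+\alpha_l w_{l+1,m+1}}{\alpha_l w_{l,m}+\beta_m w_{l+1,m+1}}.
\end{equation}
Ormerod \cite{O} found a periodic reduction of \eqref{mkdv} to $q$-$\mathrm P_{\mathrm{VI}}$, whose symmetry type is $D_5^{(1)}$, and ultradiscretized the resulting Lax pair. In this Letter we give a reduction and a tropical Lax representation for the equation at the top of the multiplicative part of Sakai's list \cite{Sakai}. This is the equation $q$-$\PE$ of Ohta, Ramani and Grammaticos \cite{ORG}. In factorized form \cite{Yamada,KNY} it reads
\begin{equation}\label{qE8}
\prod_{\pm}\frac{\xi_{n\pm1}-t-h_{n\pm1}/t}{\xi_{n\pm1}-h_n/t-h_{n\pm1}t/h_n}=\frac{\Pi(t)}{\Pi(h_n/t)},\qquad
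\xi_n=t+\frac{h_n}{t},\qquad \Pi(t)=t^{-4}\prod_{i=1}^8(t-v_i),
\end{equation}
where $h_{n+2}=q^{(-1)^n}h_n$ and $h_{-1}^2h_0^2=q\,v_1\cdots v_8$.

In suitable coordinates \eqref{qE8} has an ultradiscrete limit, which we call $u$-$\PE$. It acts on $(F,G)\in\mathbb R^2$ and has real parameters $A_1,\dots,A_4$, $B_1,\dots,B_4$ and $P$. One time step $n\to n+1$ consists of five elementary steps. The first four are, for $j=1,2,3,4$ in turn,
\begin{subequations}\label{uE8}
\begin{equation}
\begin{aligned}
Y&=G-\max(F,B_j-A_j)-\max(F,-B_j-A_j),\\
\tilde F&=F+\max(0,Y)-\max(0,Y-2A_j),\\
\tilde G&=Y+\max(0,\tilde F+B_j-A_j)+\max(0,\tilde F-B_j-A_j),\qquad \tilde A_j=-A_j,
\end{aligned}
\end{equation}
with the other parameters fixed. The fifth is
\begin{equation}
S=\tfrac12(P-A_1-A_2-A_3-A_4),\qquad \tilde F=F-S,\qquad \tilde G=G,\qquad \tilde A_i=A_i+S\quad(1\le i\le4).
\end{equation}
\end{subequations}

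The reduction in \cite{O} was extended to type $E_6^{(1)}$ in \cite{OKQ} and to twisted periodicity in \cite{OKHQ}. Ormerod and Rains \cite[Corollary 6.3]{OR} reached type $E_7^{(1)}$ by twisted reductions of a lattice equation of KdV type. A parameter subcase of the elliptic Painlev\'e equation arises from Q4 \cite{AHJN}. Boundary conditions have been used in place of periodicity in \cite{AJ,CKZ}.

Tropical Lax pairs go back to \cite{QCS,JNO}. The usual sources of subtraction-free Lax matrices are the products of bidiagonal matrices of \cite{KNY2} and dimer models. Dimer models cover the $q$-Painlev\'e equations except those of types $E_7^{(1)}$ and $E_8^{(1)}$ \cite{BGM}, which require a further Hamiltonian reduction \cite{BGMS}. For type $E_8^{(1)}$, subtraction-free and ultradiscrete forms of the nonlinear dynamics are known \cite{TT,OY}. Associated linear problems are also known \cite{Yamada,OR,Nobukawa}, but they involve subtractions. To our knowledge no tropical Lax representation has been given for type $E_7^{(1)}$ or $E_8^{(1)}$.

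Our main result, Theorem \ref{main}, gives one for \eqref{uE8}, for all real parameters and all times. Max-plus matrices cannot be cancelled, so a tropical compatibility condition need not imply the equation from which it came. We prove that ours does. Our deformation equation has a matrix on each side. For $P>0$ it can be replaced by one of the usual form $\Phi_{n+1}=\cB_n\otimes\Phi_n$ from an explicit time onwards.

Section \ref{sec:red} contains the reduction and Section \ref{sec:lax} the Lax representation. Section \ref{sec:ud} treats the ultradiscrete limit. In Section \ref{sec:aut} we use the tropical Lax matrix to obtain a first integral in the autonomous case.

\section{Reduction}\label{sec:red}

We take all variables and parameters to be positive, and put $q=p^2$. The identities in this section and the next are algebraic, so they persist for generic complex values with consistent choices of square roots.

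To a point $(f,g)$ we attach
\[
f^*=\frac{1+g}{f},\qquad x=f+f^*>2 .
\]
Let $\av{\cdot}$ be the linear functional on Laurent polynomials in $u$ that vanishes on multiples of $u+u^{-1}-x$ and has $\av1=1$ and $\av u=f$. Then
\begin{equation}\label{moments}
\av{u^{-1}}=f^*,\qquad \av{u^2}=f^2+g,\qquad \av{u^{-2}}=(f^*)^2+g .
\end{equation}
In particular the functional determines $(f,g)$. If $x=\zeta+1/\zeta$, then
\begin{equation}\label{weights}
\av{Q}=\pi_+Q(\zeta)+\pi_-Q(1/\zeta),\qquad
\pi_+=\frac{f-1/\zeta}{\zeta-1/\zeta},\quad \pi_-=\frac{\zeta-f}{\zeta-1/\zeta},\qquad
g=\pi_+\pi_-(\zeta-1/\zeta)^2 .
\end{equation}
Define $R(\mu,\nu):(f,g)\mapsto(\tilde f,\tilde g)$ by
\begin{equation}\label{R}
y=\frac{g}{(f+\mu)(f+\nu)},\qquad \tilde f=f\,\frac{1+y}{1+\mu\nu y},\qquad \tilde g=y(1+\mu\tilde f)(1+\nu\tilde f).
\end{equation}
This map and its inverse are subtraction-free. A tilde will always mark a quantity evaluated after a step.

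\begin{lemma}\label{mult}
The map $R(\mu,\nu)$ preserves $x$. With $\omega(u)=(u+\mu)(u+\nu)/u$,
\[
\avt{Q}=\frac{\av{\omega Q}}{\av\omega},\qquad \tilde g=g\,\frac{\omega(\zeta)\omega(1/\zeta)}{\av\omega^2}.
\]
\end{lemma}

\begin{proof}
Eliminating $g$ and $\tilde g$ gives
\[
x=f(1+y)+\frac{1+\mu\nu y}{f}+(\mu+\nu)y,\qquad
\tilde x=\tilde f(1+\mu\nu y)+\frac{1+y}{\tilde f}+(\mu+\nu)y,
\]
so $\tilde x=x$. By \eqref{moments}, $\av{u\omega}=(f+\mu)(f+\nu)+g$ and $f\av\omega=(f+\mu)(f+\nu)+\mu\nu g$. Hence $\av{u\omega}/\av\omega=\tilde f$, and $\av{\omega\,\cdot}/\av\omega$ has the properties that define $\avt{\cdot}$. The weights $\pi_\pm$ are therefore multiplied by $\omega(\zeta^{\pm1})/\av\omega$, which gives $\tilde g$.
\end{proof}

Take parameters $a_j,b_j$ for $1\le j\le4$, and define the elementary steps
\begin{equation}\label{steps}
\begin{aligned}
r_j:&\quad (\tilde f,\tilde g)=R\Big(\frac{b_j}{a_j},\frac1{a_jb_j}\Big)(f,g),\qquad \tilde a_j=1/a_j\qquad(1\le j\le 4),\\
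r_0:&\quad (\tilde f,\tilde g)=(f/s,\,g),\qquad \tilde a_i=sa_i\ \ (1\le i\le4),\qquad s=\Big(\frac{p}{a_1a_2a_3a_4}\Big)^{1/2}.
\end{aligned}
\end{equation}
The time step $n\to n+1$ applies $r_1,r_2,r_3,r_4,r_0$ in this order, following the pattern of the Weyl group factorization in \cite[Appendix A]{Yamada}. The ultradiscretization of \eqref{steps} is \eqref{uE8}.

Let $s_n$ be the value of $s$ used between times $n$ and $n+1$. Then $s_n^2=p\prod_ja_j^{(n)}$ and $a_j^{(n+1)}=s_n/a_j^{(n)}$, so
\begin{equation}\label{drift}
s_{n+1}=ps_n,\qquad a_j^{(n+2)}=p\,a_j^{(n)} .
\end{equation}
Let $z_1^{(n)},\dots,z_8^{(n)}$ be the eight numbers $b_j^{\pm1}/a_j^{(n)}$, labelled so that $z_i^{(n+1)}=1/(s_nz_i^{(n)})$.

\begin{proposition}\label{ident}
Put $\iota_n=(-1)^n$, choose $\sigma_0>0$ and let $\sigma_{n+1}=\sigma_ns_n^{-\iota_n}$. For generic parameters, the substitution
\[
\xi_n=-\sigma_nx_n,\qquad h_n=\sigma_n^2,\qquad v_i=\sigma_n\big(z_i^{(n)}\big)^{\iota_n}
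\]
identifies the evolution \eqref{steps} birationally with \eqref{qE8}. The parameters $q,h_0,v_1,\dots,v_8$ are independent.
\end{proposition}

\begin{proof}
The $v_i$ do not depend on $n$, and $h_{n+2}=q^{\iota_n}h_n$ by \eqref{drift}. Also $h_{-1}^2h_0^2=\sigma_0^8/s_{-1}^4=q\prod v_i$. The $z_i^{(0)}$ can be prescribed freely, which gives the independence of the parameters.

Fix $n$, write $x_n=\zeta+1/\zeta$ and put $\Omega(u)=u^{-4}\prod_i(u+z_i^{(n)})$. Let $f$ be the value at time $n$ and $f'$ the value after $r_4$. By Lemma \ref{mult}, the steps $r_1,\dots,r_4$ multiply $\pi_+/\pi_-$ by $\Omega(\zeta)/\Omega(1/\zeta)$, that is,
\[
\frac{(f'-1/\zeta)(f-\zeta)}{(f'-\zeta)(f-1/\zeta)}=\frac{\Omega(\zeta)}{\Omega(1/\zeta)} .
\]
The step $r_0$ sends $(f,f^*)$ to $(f/s,sf^*)$, so
\[
x_{n+1}=f'/s_n+s_n(x_n-f'),\qquad x_{n-1}=s_{n-1}f+(x_n-f)/s_{n-1}.
\]
In particular $(f,g)\mapsto(x_{n-1},x_n)$ is birational when $s_{n-1}\neq1$. With $[c]=c+1/c$ we have, for any $c$ and $f$,
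\[
cf+(x_n-f)/c-[c\zeta^{\pm1}]=(c-1/c)(f-\zeta^{\pm1}).
\]
Taking $c=1/s_n$ and $c=s_{n-1}$ we obtain
\[
\frac{(x_{n+1}-[s_n\zeta])(x_{n-1}-[s_{n-1}\zeta])}{(x_{n+1}-[s_n/\zeta])(x_{n-1}-[s_{n-1}/\zeta])}=\frac{\Omega(\zeta)}{\Omega(1/\zeta)} .
\]
Now put $t=-\sigma_n\zeta^{\iota_n}$. Then $-\sigma_{n+1}[s_n\zeta]=t+h_{n+1}/t$ and $-\sigma_{n-1}[s_{n-1}\zeta]=t+h_{n-1}/t$. The ratio $\Pi(t)/\Omega(\zeta)$ is independent of $\zeta$, and $\zeta\to1/\zeta$ corresponds to $t\to h_n/t$. So the last display is \eqref{qE8}.
\end{proof}

We now place this system in the lattice. Write each $k\in\mathbb Z$ as $k=7n+i-2$ with $2\le i\le8$, and set
\[
\mu_k=\big(z_1^{(n)}\big)^{(-1)^i},\qquad \nu_k=z_i^{(n)},\qquad
\delta_k=\begin{cases}s_n&\text{if }i=8,\\ 1&\text{otherwise.}\end{cases}
\]
Note that $\mu_{k+1}=1/(\delta_k\mu_k)$. Put $\theta_k=(\mu_k\nu_k)^{1/2}$ and $\eta_k=(\delta_k\nu_k\nu_{k+1})^{1/2}$. Starting from $\alpha_0=\chi_0=\tau_0=1$, define
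\begin{equation}\label{latpar}
\beta_{-k-1}=\theta_k\alpha_k=\eta_k\alpha_{k+1},\qquad \chi_{k+1}=\delta_k\theta_k\chi_k,\qquad \tau_{k+1}=\theta_{k+1}^2\tau_k/\eta_k .
\end{equation}
All of these are monomials in the parameters and do not depend on the solution.

\begin{theorem}\label{strip}
Consider \eqref{mkdv} on the strip $-1\le l+m\le2$, with the parameters \eqref{latpar} and the boundary values
\[
w_{k,-k-1}=\tau_k/\theta_k,\qquad w_{k+2,-k}=\chi_{k+1}\nu_{k+1}/\eta_k .
\]
Write the interior values as $w_{k,-k}=\chi_kf_k$ and $w_{k+1,-k}=\tau_ky_k$. Then the solutions of this boundary value problem correspond bijectively to the orbits of \eqref{steps}. The point at time $n$ is
\[
(f,g)=\big(f_k,\ y_k(f_k+\mu_k)(f_k+\nu_k)\big),\qquad k=7n .
\]
\end{theorem}

\begin{proof}
The squares of the strip have lower left corners $(k,-k-1)$ and $(k+1,-k-1)$. On them \eqref{mkdv} becomes, respectively,
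\[
\frac{\delta_kf_{k+1}}{f_k}=\frac{1+y_k}{1+\mu_k\nu_ky_k},\qquad
\frac{y_{k+1}}{y_k}=\frac{1+\delta_k\nu_kf_{k+1}}{\mu_{k+1}(f_{k+1}+\nu_{k+1})} .
\]
Put $g_k=y_k(f_k+\mu_k)(f_k+\nu_k)$. Since $\mu_{k+1}=1/(\delta_k\mu_k)$, these two equations say exactly that
\[
(\delta_kf_{k+1},g_{k+1})=R(\mu_k,\nu_k)(f_k,g_k).
\]
For $7n\le k\le7n+6$, the product of the seven multipliers $\omega$ of Lemma \ref{mult} is
\[
\Omega(u)\,\big(u+u^{-1}+[z_1^{(n)}]\big)^3 .
\]
The second factor acts on the functional as a constant. So the seven maps $R(\mu_k,\nu_k)$ have the same effect on $(f,g)$ as $r_1,\dots,r_4$. The final division by $\delta_{7n+6}=s_n$ is $r_0$.
\end{proof}

\section{Lax representation}\label{sec:lax}

We realize each elementary step by conjugation with a unipotent matrix. This mechanism is familiar from geometric crystals \cite{BK,KOTY} and from the $\widehat{\mathfrak{so}}(8)$ Lax pair of Noumi and Yamada for the sixth Painlev\'e differential equation \cite{NY}. Those works suggested looking for a matrix of type $D_4^{(1)}$, but the verification below is direct.

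For $1\le j\le4$ put
\[
e_j=f+\frac{b_j}{a_j},\qquad e_j^*=f^*+\frac{a_j}{b_j},\qquad d_j=e_j+e_j^*,\qquad d_j'=x+a_jb_j+\frac1{a_jb_j},
\]
\[
U_j=\begin{pmatrix}a_j&d_j\\0&1/a_j\end{pmatrix},\quad
L_j=\begin{pmatrix}b_j&0\\1&1/b_j\end{pmatrix},\quad
\gamma_j=\begin{pmatrix}b_j+a_ju\\1\end{pmatrix},\quad
\rho_j=\Big(1,\ \frac1{b_j}+\frac1{a_ju}\Big).
\]
For $I=ij\in\{12,34\}$ let $a_I=a_ia_j$. Let $U_I$ be the Kronecker product of $U_i$ and $U_j$, with indices in lexicographic order, and define $L_I$, $\gamma_I$, $\rho_I$ in the same way. Our Lax matrix is
\begin{equation}\label{A}
A(\lambda)=\begin{pmatrix}
\lambda U_{12}+\lambda^{-1}L_{12}& g^{-1/2}\av{\gamma_{12}\rho_{34}}\\[3pt]
g^{-1/2}\av{\gamma_{34}\rho_{12}}&\lambda U_{34}+\lambda^{-1}L_{34}
\end{pmatrix},
\end{equation}
where $\av\cdot$ is applied entrywise. Only the powers $u^k$ with $|k|\le2$ occur. By \eqref{moments}, every nonzero entry of $A$ is therefore subtraction-free.

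To each elementary step we attach a number $\kappa$, a matrix $Z(\lambda)$ with $Z^2=0$, and a diagonal matrix $C$. They depend only on the data before the step.

For $r_j$ with $1\le j\le4$, let $\kappa=a_j$. On the block that contains $j$, let $Z$ and $C$ act in the $j$th Kronecker factor by
\[
\begin{pmatrix}0&0\\1/d_j&0\end{pmatrix}\qquad\text{and}\qquad
\frac{1}{a_j(d_jd_j')^{1/2}}\begin{pmatrix}d_j'&0\\0&d_j\end{pmatrix}
\]
respectively. On the other block $Z$ is zero and $C$ is the identity.

For $r_0$, let $\kappa=s$, $C=\mathbf 1$ and
\[
Z(\lambda)=\frac{\lambda g^{1/2}}{s}\begin{pmatrix}0&N/a_{34}\\N/a_{12}&0\end{pmatrix},
\]
where $N$ is the $4\times4$ matrix with $1$ in position $(1,4)$ and zeros elsewhere.

In all five cases put
\[
B^\pm=\mathbf 1+\kappa^{\pm1}Z,\qquad B=\mathbf 1+(\kappa-\kappa^{-1})Z=(B^-)^{-1}B^+=B^+(B^-)^{-1}.
\]
The linear problem is
\begin{equation}\label{lin}
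\phi(p\lambda)=A(\lambda)\phi(\lambda),\qquad \tilde\phi(\lambda)=CB(\lambda)\phi(\lambda).
\end{equation}
Let $\tilde A$ be \eqref{A} formed with the new parameters $\tilde a_i$ and a point $(\tilde f,\tilde g)$, and let $A'=C^{-1}\tilde AC$. The compatibility condition of \eqref{lin} is
\begin{equation}\label{comp}
A'(\lambda)B(\lambda)=B(p\lambda)A(\lambda).
\end{equation}
It is equivalent to the subtraction-free identity
\begin{equation}\label{comp2}
B^-(p\lambda)A'(\lambda)B^+(\lambda)=B^+(p\lambda)A(\lambda)B^-(\lambda).
\end{equation}

\begin{theorem}\label{lax}
For each elementary step, \eqref{comp} holds if and only if $(\tilde f,\tilde g)$ is given by \eqref{steps}.
\end{theorem}

\begin{proof}
\emph{The steps $r_1,\dots,r_4$ satisfy \eqref{comp}.} We drop the index $j$. As $x$ is preserved, $\tilde d=d'$, and the matrices and vectors with other indices do not change. The matrix $CB$ acts in the $j$th factor by
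\[
M=\frac1{a(dd')^{1/2}}\begin{pmatrix}d'&0\\a-1/a&d\end{pmatrix}.
\]
Multiplying out gives $MU=\tilde UM$. Since $d'-d=(a-1/a)(b-1/b)$, also $ML=LM$. This settles the diagonal blocks.

Let $\omega=(u+b/a)(u+1/(ab))/u$. At $u=\zeta^{\pm1}$ we have
\[
d=\frac{(u+b/a)(u+a/b)}{u},\qquad d'=\frac{(u+ab)(u+1/(ab))}{u},\qquad (a-1/a)(b+au)+d=a^2\omega .
\]
It follows that, at these two points,
\[
M\gamma=\frac{a\omega}{(dd')^{1/2}}\,\tilde\gamma,\qquad \rho M^{-1}=\frac{a\omega}{(dd')^{1/2}}\,\tilde\rho .
\]
Moreover $\omega(\zeta)\omega(1/\zeta)=dd'/a^2$, so Lemma \ref{mult} gives
\[
\frac{a}{(dd')^{1/2}}\,g^{-1/2}\av{\omega Q}=\tilde g^{-1/2}\avt Q .
\]
By \eqref{weights}, conjugation by $CB$ thus takes both off-diagonal blocks of $A$ to those of $\tilde A$.

\emph{The step $r_0$ satisfies \eqref{comp}.} Let $\{I,J\}=\{12,34\}$. Since $p=s^2a_Ia_J$, the $(I,J)$ blocks of $B(\lambda)$ and $B(p\lambda)$ are
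\[
\lambda g^{1/2}(1-s^{-2})a_J^{-1}N\qquad\text{and}\qquad \lambda g^{1/2}(s^2-1)a_IN .
\]
We have $\tilde\gamma_j(u)=\gamma_j(su)$ and $\tilde\rho_j(u)=\rho_j(su)$. By \eqref{moments},
\begin{equation}\label{shift}
\avt{(su)^k}-\av{u^k}=\begin{cases}0,&|k|\le1,\\ (s^k-1)g,&k=\pm2.\end{cases}
\end{equation}

In the $(I,J)$ block of \eqref{comp}, the terms in $\lambda^2$ agree because $\tilde U_IN=s^2a_IN$ and $NU_J=N/a_J$. The remaining terms require
\[
\avt{\tilde\gamma_I\tilde\rho_J}-\av{\gamma_I\rho_J}=(s^2-1)g\,a_INL_J+(s^{-2}-1)g\,a_J^{-1}L_IN .
\]
This follows from \eqref{shift}, because the coefficients of $u^2$ and $u^{-2}$ in $\gamma_I\rho_J$ are $a_INL_J$ and $a_J^{-1}L_IN$.

The $(I,I)$ block of \eqref{comp} requires
\begin{equation}\label{diag}
\tilde U_I-U_I=(s^2-1)a_IN\av{\gamma_J\rho_I}+(s^{-2}-1)a_I^{-1}\avt{\tilde\gamma_I\tilde\rho_J}N .
\end{equation}
By symmetry take $I=12$. The first term on the right is supported on the first row, and the second on the last column. That row and that column are
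\[
(s^2-1)\big(a_1a_2,\ a_1e_2^*,\ a_2e_1^*,\ e_1^*e_2^*+g\big),\qquad
(s^{-2}-1)\Big(e_1e_2+s^2g,\ \frac{e_1}{a_2},\ \frac{e_2}{a_1},\ \frac1{a_1a_2}\Big)^{T}.
\]
The two terms in $g$ cancel in the corner. On the left,
\[
U_{12}=\begin{pmatrix}a_1a_2&a_1d_2&a_2d_1&d_1d_2\\0&a_1/a_2&0&d_1/a_2\\0&0&a_2/a_1&d_2/a_1\\0&0&0&1/(a_1a_2)\end{pmatrix},
\]
and $\tilde U_{12}$ is obtained by replacing $a_j$ with $sa_j$ and $d_j=e_j+e_j^*$ with $e_j/s+se_j^*$. Comparing entries gives \eqref{diag}.

\emph{Uniqueness.} Suppose that row $i$ and column $k$ of $Z$ are zero. Then the $(i,k)$ entry of \eqref{comp}, and also of \eqref{comp2}, reads $A'_{ik}=A_{ik}$. As $C$ is diagonal, this fixes $\tilde A_{ik}$. Consider the entries
\begin{equation}\label{entries}
A_{25}=a_1g^{-1/2}e_1,\qquad A_{83}=a_1^{-1}g^{-1/2}e_1^*,\qquad A_{45}=g^{-1/2},\qquad A_{13}=\lambda a_2(e_1+e_1^*).
\end{equation}
For $r_0$, the nonzero entries of $Z$ are at $(1,8)$ and $(5,4)$, so $\tilde A_{25}$, $\tilde A_{83}$, $\tilde A_{45}$ are fixed. For $r_1$ they are at $(3,1)$ and $(4,2)$, so $\tilde A_{25}$, $\tilde A_{83}$, $\tilde A_{13}$ are fixed. Either triple of entries determines the point, by \eqref{entries} and the subtraction-free identities
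\begin{equation}\label{recover}
g^{1/2}=\frac{e_1+e_1^*}{g^{-1/2}e_1+g^{-1/2}e_1^*},\qquad f=\frac{g+a_1e_1/b_1}{e_1^*}.
\end{equation}
The steps $r_2,r_3,r_4$ reduce to $r_1$ on exchanging the Kronecker factors or the two blocks, which permutes the rows and columns of $A$ simultaneously.
\end{proof}

\section{Ultradiscretization}\label{sec:ud}

Put $f=e^{F/\epsilon}$, and similarly let $G,A_j,B_j,P,\Lambda$ correspond to $g,a_j,b_j,p,\lambda$. We take $\lim_{\epsilon\to0^+}\epsilon\log$ of each expression \cite{TTMS}. Sums become maxima, products become sums, square roots become halves, and zero becomes $-\infty$. A product of matrices with nonnegative entries becomes the max-plus product
\[
(\mathcal M\otimes\mathcal N)_{ik}=\max_j(\mathcal M_{ij}+\mathcal N_{jk}).
\]
The equations and substitutions in Theorem \ref{strip} are subtraction-free. Hence \eqref{uE8} is a reduction of the ultradiscrete lattice mKdV equation on the same strip.

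Let $\cA$, $\cB^\pm$ and $\cC$ be the entrywise limits of $A$, $B^\pm$ and $C$. They are read off from Section \ref{sec:lax} using
\begin{gather*}
f^*\to F^*=\max(0,G)-F,\qquad x\to X=\max(F,F^*),\\
d_j\to\max(X,|A_j-B_j|),\qquad d_j'\to\max(X,|A_j+B_j|),\\
\av{u^2}\to\max(2F,G),\qquad \av{u^{-2}}\to\max(2F^*,G).
\end{gather*}
The limit of $\kappa$ is $K=A_j$ for $r_j$ with $1\le j\le 4$, and $K=S$ for $r_0$. The diagonal matrix $\cC$ has a max-plus inverse, and we put $\cA'=\cC^{-1}\otimes\tilde\cA\otimes\cC$. The tropical linear problem is
\begin{equation}\label{ulin}
\Phi(\Lambda+P)=\cA(\Lambda)\otimes\Phi(\Lambda),\qquad
\cB^-(\Lambda)\otimes\cC^{-1}\otimes\tilde\Phi(\Lambda)=\cB^+(\Lambda)\otimes\Phi(\Lambda).
\end{equation}

\begin{theorem}\label{main}
Take any real parameters, any elementary step, and any $(F,G),(\tilde F,\tilde G)\in\mathbb R^2$. Then $(\tilde F,\tilde G)$ is given by \eqref{uE8} if and only if
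\begin{equation}\label{ucomp}
\cB^-(\Lambda+P)\otimes\cA'(\Lambda)\otimes\cB^+(\Lambda)=\cB^+(\Lambda+P)\otimes\cA(\Lambda)\otimes\cB^-(\Lambda)
\end{equation}
for all $\Lambda\in\mathbb R$. The same is true with \eqref{ucomp} replaced by
\begin{subequations}\label{oneside}
\begin{align}
\cA'(\Lambda)\otimes\cB^+(\Lambda)&=\cB^+(\Lambda+P)\otimes\cA(\Lambda)&&\text{when }K\ge0,\label{fwd}\\
\cA(\Lambda)\otimes\cB^-(\Lambda)&=\cB^-(\Lambda+P)\otimes\cA'(\Lambda)&&\text{when }K\le0.\label{bwd}
\end{align}
\end{subequations}
In each case the identity at a single value of $\Lambda$ already implies \eqref{uE8}.
\end{theorem}

\begin{proof}
Assume \eqref{uE8}. Then \eqref{ucomp} is the limit of \eqref{comp2}. If $K>0$, then $\kappa-\kappa^{-1}>0$ and $\epsilon\log(\kappa-\kappa^{-1})\to K$. So $B$ has nonnegative entries and limit $\cB^+$, and \eqref{fwd} is the limit of \eqref{comp}. If $K<0$, then $B^{-1}=\mathbf 1+(\kappa^{-1}-\kappa)Z$ has nonnegative entries and limit $\cB^-$. In that case \eqref{bwd} is the limit of $A(\lambda)B(\lambda)^{-1}=B(p\lambda)^{-1}A'(\lambda)$. Both identities extend to $K=0$ by continuity in the parameters.

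Conversely, suppose that row $i$ and column $k$ of $Z$ are zero. Then row $i$ and column $k$ of $\cB^\pm$ are those of the max-plus identity matrix. So the $(i,k)$ entry of each of \eqref{ucomp}, \eqref{fwd} and \eqref{bwd} reads $\cA'_{ik}=\cA_{ik}$. This fixes the same three entries of $\tilde\cA$ as in the proof of Theorem \ref{lax}. Since \eqref{entries} and \eqref{recover} are subtraction-free, their limits recover $(\tilde F,\tilde G)$ from those entries. Hence at most one point satisfies the identity, and we have shown that the point given by \eqref{uE8} does.
\end{proof}

Let $\cA_n$ be the Lax matrix at time $n$. Let $\cB_n$ be the product of the five matrices $\cC\otimes\cB^+$ between times $n$ and $n+1$, with later steps on the left.

\begin{corollary}\label{classical}
Let $P>0$, and let $n_0$ be an even integer such that $n_0P/2\ge-\min_j\min(A_j^{(0)},A_j^{(1)})$. Along every solution of \eqref{uE8},
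\[
\cA_{n+1}(\Lambda)\otimes\cB_n(\Lambda)=\cB_n(\Lambda+P)\otimes\cA_n(\Lambda)\qquad(n\ge n_0,\ \Lambda\in\mathbb R).
\]
\end{corollary}

\begin{proof}
By \eqref{drift}, $A_j^{(n+2)}=A_j^{(n)}+P$. So for $n\ge n_0$ all $A_j^{(n)}$ are nonnegative, and so is $S_n=\frac12(P+\sum_jA_j^{(n)})$. Now compose five instances of \eqref{fwd}.
\end{proof}

The second equation of \eqref{ulin} is implicit, so it is not obvious that the linear problem can be solved across the times at which $K$ changes sign. We show that it can.

\begin{theorem}\label{wave}
Let $P>0$ and $\Lambda_0\in\mathbb R$. For every solution of \eqref{uE8} on $n\in\mathbb Z$, the system \eqref{ulin} has a solution with values in $\mathbb R^8$, defined at all elementary steps and all $\Lambda\in\Lambda_0+P\mathbb Z$.
\end{theorem}

\begin{proof}
Write $\lambda A(\lambda)=T_0+\lambda T_1+\lambda^2T_2$. These three matrices are nonnegative, and $T_0=\operatorname{diag}(L_{12},L_{34})$ is triangular and the same at every step. For each $\epsilon>0$, lift the parameters and the initial point as above, but multiply the $b_j$ by factors in $[1,2]$ so that the largest diagonal entry $\varrho$ of $T_0$ occurs only once. This does not affect any limit.

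A power series $\psi=\sum_{i\ge0}\psi_i\lambda^i$ solves $\varrho\,\psi(p\lambda)=\lambda A(\lambda)\psi(\lambda)$ exactly when
\[
(\varrho p^i-T_0)\psi_i=T_1\psi_{i-1}+T_2\psi_{i-2},\qquad \psi_{-1}=\psi_{-2}=0 .
\]
For $i=0$ the solutions form a line, spanned by a nonnegative vector by the Perron--Frobenius theorem. For $i\ge1$, since $p>1$, the Neumann series shows that $(\varrho p^i-T_0)^{-1}$ is nonnegative and of norm $O(p^{-i})$. So the power series solutions are the multiples of one entire function $\psi$ with nonnegative coefficients. The diagonal entries and the off-diagonal blocks of $A$ are positive, so every entry of $A(p\lambda)A(\lambda)$ is positive. Hence every component of $\psi(\lambda)$ is positive for $\lambda>0$.

The matrix $CB$ is polynomial in $\lambda$. By Theorem \ref{lax}, $CB\psi=c\tilde\psi$ for a constant $c$, that is, $B^+\psi=cB^-C^{-1}\tilde\psi$. Positivity forces $c>0$, and we rescale so that $c=1$ at every step. On $e^{\Lambda_0/\epsilon}p^{\mathbb Z}$ choose a positive function $\vartheta$ with $\vartheta(p\lambda)=\varrho\,\vartheta(\lambda)/\lambda$. Then $\phi=\vartheta\psi$ is a positive solution of
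\begin{equation}\label{possol}
\phi(p\lambda)=A(\lambda)\phi(\lambda),\qquad B^-C^{-1}\tilde\phi=B^+\phi .
\end{equation}
Normalize one component of $\phi$ to be $1$ at one site, where a site is a step together with a value of $\Lambda$.

At each fixed site, $\epsilon\log$ of every nonzero entry of $A$, $B^\pm$ and $C$ stays bounded as $\epsilon\to0$. Since $\phi(\lambda)$ is the image of a positive vector under the positive matrix $A(\lambda/p)A(\lambda/p^2)$, the same is true of the ratios of its components. By \eqref{possol} it is then true of ratios of components at neighbouring sites. So $\epsilon\log\phi$ is bounded at each site. There are countably many sites, so it converges at all of them along some sequence $\epsilon\to0$. The limit of \eqref{possol} along this sequence is \eqref{ulin}.
\end{proof}

\section{Degeneration to the autonomous case}\label{sec:aut}

When $P=0$ the parameters have period two, and $n\to n+2$ is a fixed piecewise linear map of the plane. In this case the Lax matrix yields a nontrivial conserved quantity. We use the standard fact that an irreducible max-plus matrix has a unique eigenvalue, equal to its maximal cycle mean, and an eigenvector with finite entries \cite{BCOQ}. The matrix $\cA(\Lambda)$ is irreducible, since its off-diagonal blocks are finite.

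\begin{corollary}
Let $P=0$. For every $\Lambda$, the eigenvalue $H$ of $\cA(\Lambda)$ is conserved by \eqref{uE8}, and $H\to\infty$ as $|F|+|G|\to\infty$. In particular every orbit is bounded.
\end{corollary}

\begin{proof}
If $K\ge0$, then by \eqref{fwd} the matrix $\cB^+$ takes a finite eigenvector of $\cA$ to a finite eigenvector of $\cA'$ with the same eigenvalue. If $K\le0$, we use \eqref{bwd} in the opposite direction. Conjugation by $\cC$ preserves cycle means, so $H$ is conserved.

Two cycles of $A$ have weights
\[
A_{13}A_{31}=a_2b_2d_1,\qquad A_{14}A_{45}A_{58}A_{81}=\lambda^2d_1d_2d_3d_4/g .
\]
The limit of each $d_j$ is at least $X=\max(F,-F,G-F)\ge0$. Hence $2H\ge X+A_2+B_2$ and $4H\ge2\Lambda-G$. So an upper bound on $H$ bounds both $|F|$ and $|G|$.
\end{proof}

\section{Conclusion}

The lattice mKdV equation reduces, without subtractions, to $q$-$\PE$ with all its parameters. The ultradiscrete equation has a tropical Lax representation whose compatibility conditions determine the evolution.

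The construction differs from that of \cite{O} in two ways. The reduction prescribes boundary values instead of a period, and \eqref{A} is constructed directly instead of from the Lax pair of \eqref{mkdv}. Also, the one-sided form \eqref{oneside} runs forwards or backwards in time according to the sign of $K$; it is the two-sided form \eqref{ucomp} that holds uniformly. The converse in Theorem \ref{main} concerns the five elementary conditions, and we do not claim it for their product in Corollary \ref{classical}. We do not know whether $q$-$\PE$ has a subtraction-free Lax pair that is one-sided in the same direction at all times.

\end{document}
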